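\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{crl}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rque}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\A{\mathcal{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the fusion rules of $\widehat{\Gamma}\wr_*S_N^+$]{A short proof of the fusion rules of the free wreath products $\widehat{\Gamma}\wr_*S_N^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lemeux's theorem on the fusion rules of $\widehat{\Gamma}\wr_*S_N^+$, for an arbitrary discrete group $\Gamma$ and all $N\ge4$. The irreducible corepresentations are realized on joint kernels of two kinds of elementary maps, and their tensor products are decomposed by an explicit intertwiner. The hypothesis $N\ge4$ serves only to write down four vectors, supported on the rows and columns of a $2\times2$ array. The proof uses neither partitions nor Gram determinants, and it does not assume the fusion rules of $S_N^+$ or of the quantum reflection groups.
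\end{abstract}

\maketitle

\section*{Introduction}

The compact quantum groups of Woronowicz \cite{Wor98} have a Peter--Weyl theory, and the study of an example usually starts from its fusion rules. For the quantum permutation groups $S_N^+$ of Wang \cite{Wan98}, with $N\ge4$, Banica \cite{Ban99} showed that these rules are the ones of $SO(3)$. Bichon \cite{Bic04} then introduced the free wreath products $H_N^+(\Gamma)=\widehat{\Gamma}\wr_*S_N^+$ and treated the case $N=2$. For $N\ge4$, the fusion rules were found by Banica and Vergnioux \cite{BV09} when $\Gamma$ is cyclic, and by Lemeux \cite[Theorem 2.25]{Lem14} in general. The irreducible corepresentations $\omega(x)$ are indexed by the words $x$ over $\Gamma$, and
$$\omega(x,g)\otimes\omega(h,y)\simeq\omega(x,g,h,y)\oplus\omega(x,gh,y)\oplus\delta_{gh,e}\,\bigl(\omega(x)\otimes\omega(y)\bigr).$$
This is the main theorem of \cite{Lem14}, where it is applied to the operator algebras of $H_N^+(\Gamma)$.

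The original proof first describes the intertwiner spaces by coloured non-crossing partitions. It does so by combining the results of \cite{BV09}, Wang's theorem on free products \cite{Wan95} and Tannaka--Krein duality \cite{Wor88}. The maps attached to the partitions are linearly independent by Tutte's determinant formula \cite{Tut93}, and the fusion ring is then identified by counting partitions. The theorem was extended by Pittau \cite{Pit16}, again with partitions, and by Lemeux and Tarrago \cite{LT16} and Fima and Pittau \cite{FP16}, who use monoidal equivalences. The most direct route known to us is the one of Freslon \cite{Fre17}, \cite[Section 4]{Fre18}, based on his work with Weber \cite{FW16}; see also the book \cite{Fre23}. It avoids the counting. It still requires Tannaka--Krein duality and the linear independence theorem, together with the theory of projective and mixing partitions.

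In this article we prove the theorem directly from the defining relations. Two maps are involved, the coordinatewise product of $\C^N$ and the sum of the coordinates. We call them contractions when they act on some legs of a tensor power of $\C^N$, and we let $\omega(x)$ act on the joint kernel $H_x$ of the contractions allowed by the word $x$. The proof rests on three observations.
\begin{enumerate}
\item[$\bullet$] A contraction can be moved past the adjoint of another one. It follows that the projection onto any subspace of $H_x$ is the value on $\omega(x)$ of a linear form, whence irreducibility.
\item[$\bullet$] A vector of $H_x\otimes H_y$ can only be contracted at the centre. Doing so repeatedly embeds $\omega(x)\otimes\omega(y)$ into the expected direct sum.
\item[$\bullet$] In a $2\times2$ array, every row meets every column exactly once. This gives test vectors showing that no summand is missed.
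\end{enumerate}
The only outside input is the general Peter--Weyl theory recalled in Section \ref{prelim}. In particular, the fusion rules of $S_N^+$ and of the quantum reflection groups are proved along the way.

Several ingredients come from earlier work. Our $\omega(x)$ is the corepresentation which \cite{FW16,Fre17} attach to the identity partition coloured by $x$, an analogue of the range of a Jones--Wenzl projection. The central contractions correspond to the non-crossing mixing partitions of \cite{FW16}. Lemma \ref{forms} is the elementary duality between relations and commutants that underlies the Tannaka--Krein theorem, compare \cite{Mal18}. Lemma \ref{exchange} consists of the usual Frobenius algebra identities, used in this context since \cite{Ban99}. Proposition \ref{irred} is a lowest weight argument, of a kind developed for diagram categories in \cite{SS20}. Alternating tensors were used as explicit vectors in the irreducible spaces of $O_N^+$ by Brannan and Collins \cite{BC18}. What is new, to our knowledge, is the pair of test tensors of Lemma \ref{grid} and the resulting proof, in which no intertwiner space of a tensor product has to be computed beforehand.

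Section \ref{prelim} fixes the notation, and Section \ref{fusion} contains the whole proof. In Section \ref{inter} we recover as a by-product the description of the intertwiner spaces from which the earlier proofs start.

\section{Preliminaries}\label{prelim}

\subsection{Compact quantum groups and corepresentations}
Our corepresentations are finite dimensional and unitary, and we view them as matrices. The tensor product $U\otimes U'$ has entries $U_{ij}U'_{kl}$, and the conjugate $\overline U$ has entries $U_{ij}^*$. We write $\Hom(U,U')$ for the space of intertwiners, that is, of scalar matrices $T$ with $TU=U'T$. Linear forms are applied to matrices entry by entry.

We freely use complete reducibility and Schur's lemma. We also use that, for $U$ and $U'$ irreducible, $U\otimes U'$ contains the trivial corepresentation $1$ if and only if $U'\simeq\overline U$. These facts and the next one belong to the foundations of the theory.

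\begin{thm}[{\cite[Theorem 4.4]{DK94}, \cite[Chapter 1]{NT13}}]\label{PW}
Let $\A$ be a Hopf $*$-algebra spanned by the entries of a family $(U_\alpha)$ of unitary corepresentations. Then $\A$ embeds into its enveloping $C^*$-algebra, and the latter defines a compact quantum group $\mathbb G$. Every irreducible corepresentation of $\mathbb G$ is equivalent to a subcorepresentation of some $U_\alpha$.
\end{thm}

\subsection{Free wreath product quantum groups}
Let $\Gamma$ be a discrete group with neutral element $e$. We take as a definition Bichon's presentation of $\widehat\Gamma\wr_*S_N^+$, as is done in \cite{Lem14}.

\begin{defi}[{\cite[Example 2.5]{Bic04}}]
Let $\A$ be the unital algebra generated by elements $a_{ij}(g)$, for $1\le i,j\le N$ and $g\in\Gamma$, subject to
\begin{equation}\label{rel}
\begin{aligned}
a_{ij}(g)a_{ik}(h)&=\delta_{jk}a_{ij}(gh),&\qquad a_{ji}(g)a_{ki}(h)&=\delta_{jk}a_{ji}(gh),\\
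\textstyle\sum_l a_{li}(e)&=1,&\textstyle\sum_l a_{il}(e)&=1.
\end{aligned}
\end{equation}
It is a Hopf $*$-algebra with $a_{ij}(g)^*=a_{ij}(g^{-1})$, for which the matrices $a(g)=(a_{ij}(g))_{ij}$ are unitary corepresentations. The associated compact quantum group is $H_N^+(\Gamma)=\widehat\Gamma\wr_*S_N^+$.
\end{defi}

\begin{defi}
Let $M$ be the set of words $x=(g_1,\dots,g_k)$ over $\Gamma$, including the empty word $\emptyset$. We write $|x|=k$ for the length, $(x,y)$ for the concatenation, and $\overline x=(g_k^{-1},\dots,g_1^{-1})$. The fusion of two non-empty words is $(x,g).(h,y)=(x,gh,y)$.
\end{defi}

Put $V=\C^N$. For $x=(g_1,\dots,g_k)$, the corepresentation
$$a(x)=a(g_1)\otimes\dots\otimes a(g_k)\quad\text{acts on}\quad V_x=V^{\otimes k},$$
with $a(\emptyset)=1$ and $V_\emptyset=\C$. The entries of the matrices $a(x)$ are the monomials in the generators, so Theorem \ref{PW} applies to this family. In particular, intertwining relations can be read in $\A$.

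\section{Fusion rules for $H_N^+(\Gamma)$}\label{fusion}

The group $\Gamma$ is arbitrary throughout, and so is $N$ until Subsection \ref{rules}.

\subsection{Contractions}
Let $f_1,\dots,f_N$ be the standard orthonormal basis of $V$. We denote by $m:V\otimes V\to V$ the coordinatewise product and by $s:V\to\C$ the sum of the coordinates. Thus
$$m(f_i\otimes f_j)=\delta_{ij}f_i,\qquad s(f_i)=1,\qquad m^*f_i=f_i\otimes f_i,\qquad s^*1=\textstyle\sum_if_i.$$

\begin{defi}
A contraction $E:y\to z$ of a word $y$ is a map $V_y\to V_z$ of one of the following forms, where $u,v\in M$ and $g,h\in\Gamma$:
$$\id_{V_u}\otimes m\otimes\id_{V_v}:(u,g,h,v)\to(u,gh,v),\qquad \id_{V_u}\otimes s\otimes\id_{V_v}:(u,e,v)\to(u,v).$$
A chain is a finite, possibly empty, composition of contractions.
\end{defi}

A word has finitely many contractions, and each of them lowers the length by one. The first lemma says that they encode exactly the relations of $\A$.

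\begin{lem}\label{forms}\
\begin{enumerate}
\item If $E:y\to z$ is a contraction, then $E\in\Hom(a(y),a(z))$ and $E^*\in\Hom(a(z),a(y))$.
\item Let $X_y\in B(V_y)$, $y\in M$, satisfy $EX_y=X_zE$ and $X_yE^*=E^*X_z$ for all contractions $E:y\to z$. Then there is a linear form $\varphi$ on $\A$ such that $\varphi(a(y))=X_y$ for all $y\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the free algebra on the symbols $a_{ij}(g)$. The differences between the two sides of the four relations (\ref{rel}) are the entries of the four matrices
$$m\,a(g,h)-a(gh)\,m,\qquad a(g,h)\,m^*-m^*a(gh),\qquad s\,a(e)-s,\qquad a(e)\,s^*-s^*.$$
Tensoring by $a(u)$ on the left and by $a(v)$ on the right multiplies these entries by arbitrary monomials on both sides. Hence the ideal defining $\A$ is the linear span of the entries of the matrices
\begin{equation}\label{ideal}
E\,a(y)-a(z)\,E,\qquad a(y)\,E^*-E^*a(z),
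\end{equation}
where $E:y\to z$ runs over all contractions. This proves (1).

The entries of the matrices $a(y)$, $y\in M$, form a basis of the free algebra, so $\varphi(a(y))=X_y$ defines a linear form on it. Under the hypothesis of (2), this form vanishes on (\ref{ideal}), and so it descends to $\A$.
\end{proof}

\begin{lem}\label{exchange}
Let $E:y\to z$ and $F:y\to w$ be two contractions of the same word. Then either $z=w$ and $EF^*$ is scalar, or $EF^*=F'^*E'$ for some contractions $E':w\to w'$ and $F':z\to w'$.
\end{lem}

\begin{proof}
If $E$ and $F$ involve disjoint sets of letters, each one can still be performed after the other, and this gives $E'$ and $F'$. Otherwise we may ignore the letters involved in neither. We may also swap $E$ and $F$, by taking adjoints. The remaining cases are then
\begin{align*}
&mm^*=\id,\quad ss^*=N&&\text{if }E=F,\\
&m(\id\otimes s^*)=\id,\quad m(s^*\otimes\id)=\id&&\text{on }y=(g,e)\text{ and }y=(e,g),\\
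&(m\otimes\id)(\id\otimes m^*)=m^*m&&\text{on }y=(g,h,k).
\end{align*}
These identities are immediate on the basis vectors. In the first two lines $z=w$. In the last one $z=(gh,k)$, $w=(g,hk)$ and $w'=(ghk)$.
\end{proof}

\subsection{Irreducible corepresentations}

\begin{defi}
For $x\in M$, let $H_x\subset V_x$ be the joint kernel of the contractions of $x$, and let $P_x$ be the orthogonal projection onto $H_x$. We denote by $\omega(x)$ the restriction of $a(x)$ to $H_x$.
\end{defi}

The projection $P_x$ is a polynomial in the intertwiner $\sum_EE^*E$, where $E$ runs over the contractions of $x$. So $\omega(x)$ is indeed a subcorepresentation of $a(x)$. By contracting a vector for as long as the result is non-zero, we see that
\begin{equation}\label{stuck}
\text{for every }0\ne\xi\in V_x\text{ there is a chain }C:x\to z\text{ with }0\ne C\xi\in H_z.
\end{equation}

\begin{prp}\label{irred}
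The non-zero $\omega(x)$, $x\in M$, are irreducible and pairwise inequivalent. Every irreducible corepresentation of $H_N^+(\Gamma)$ is equivalent to one of them.
\end{prp}

\begin{proof}
Fix a word $x$ and a subspace $K\subset H_x$. We define subspaces $K_y\subset V_y$ by induction on $|y|$, setting
$$K_x=K,\qquad K_y=\sum_{F:y\to w}F^*K_w\quad\text{for }y\ne x,$$
where the sum runs over the contractions of $y$. Note that $K_y=0$ if $|y|<|x|$, and that $K_y\perp H_y$ if $y\neq x$. We claim that for every contraction $E:y\to z$,
\begin{equation}\label{stable}
E^*K_z\subset K_y\qquad\text{and}\qquad EK_y\subset K_z.
\end{equation}
If $y=x$, both left-hand sides are zero. If $y\ne x$, the first inclusion holds by definition, and we prove the second one by induction on $|y|$. Let $F:y\to w$ be a contraction. By Lemma \ref{exchange}, either $EF^*K_w\subset K_w=K_z$, or
$$EF^*K_w=F'^*E'K_w\subset F'^*K_{w'}\subset K_z,$$
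where we used the induction hypothesis for $w$ and then the first inclusion. This proves the claim.

Let $X_y$ be the orthogonal projection onto $K_y$. By (\ref{stable}) we have $EX_y=X_zEX_y=X_zE$, and hence also $X_yE^*=E^*X_z$. Lemma \ref{forms} provides a linear form $\varphi$ with $\varphi(a(y))=X_y$ for all $y$. Compressing to $H_y$, we find that $\varphi(\omega(x))$ is the projection of $H_x$ onto $K$, and that $\varphi(\omega(y))=0$ for $y\ne x$.

Now let $T\in\Hom(\omega(x),\omega(y))$, so that $T\varphi(\omega(x))=\varphi(\omega(y))T$. If $y\ne x$, the choice $K=H_x$ gives $T=0$. If $y=x$, then $T$ commutes with all the projections of $H_x$, so it is scalar.

Finally, an irreducible corepresentation $U$ is contained in some $a(x)$ by Theorem \ref{PW}. By (\ref{stuck}), some intertwiner $P_zC$ is non-zero on $U$. Then $U\simeq\omega(z)$ by Schur's lemma.
\end{proof}

\subsection{Fusion rules}\label{rules}
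We can now state and prove the main theorem.

\begin{thm}[{\cite[Theorem 2.25]{Lem14}}]\label{main}
Let $\Gamma$ be a discrete group and let $N\ge4$. The map $x\mapsto\omega(x)$ is a bijection from $M$ onto the set of classes of irreducible corepresentations of $H_N^+(\Gamma)$. We have $\omega(g)=a(g)\ominus\delta_{g,e}1$ for $g\in\Gamma$, and for all $x,y\in M$ we have $\overline{\omega(x)}\simeq\omega(\overline x)$ and
\begin{equation}\label{formula}
\omega(x)\otimes\omega(y)\simeq\bigoplus_{x=(u,t),\ y=(\overline t,v)}\omega(u,v)\ \oplus\bigoplus_{\substack{x=(u,t),\ y=(\overline t,v)\\ u\ne\emptyset,\ v\ne\emptyset}}\omega(u.v).
\end{equation}
\end{thm}

The hypothesis $N\ge4$ allows us to define two sequences of vectors of $V$:
$$p_i=\begin{cases}f_1-f_2&i\text{ odd},\\ f_3-f_4&i\text{ even},\end{cases}\qquad\qquad q_i=\begin{cases}f_1-f_3&i\text{ odd},\\ f_2-f_4&i\text{ even}.\end{cases}$$
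The $p_i$ are supported on the rows of the array $\left(\begin{smallmatrix}1&2\\3&4\end{smallmatrix}\right)$, and the $q_i$ on its columns. We write $p_i^2=m(p_i\otimes p_i)$, and we note that $s(p_i^2)=2$. An empty tensor product is $1\in\C$.

\begin{lem}\label{grid}
Let $z$ be a word of length $d$.
\begin{enumerate}
\item The tensors $p_1\otimes\dots\otimes p_d$, $p_d\otimes\dots\otimes p_1$ and $q_1\otimes\dots\otimes q_d$ belong to $H_z$. In particular $H_z\ne0$.
\item If each of $b_1,\dots,b_d$ is of the form $p_i$ or $p_i^2$, then $P_z(b_1\otimes\dots\otimes b_d)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the tensors of (1), neighbouring factors have disjoint supports and every factor is killed by $s$. So all contractions vanish on them. Since a row and a column meet exactly once, $\langle b_j,q_j\rangle=\pm1$ for all $j$. Thus $b_1\otimes\dots\otimes b_d$ is not orthogonal to $q_1\otimes\dots\otimes q_d\in H_z$, which gives (2).
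\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Proposition \ref{irred} and Lemma \ref{grid}(1). We have $H_{(g)}=V$ for $g\ne e$, while $H_{(e)}$ is the orthogonal complement of the fixed vector $s^*1$. This gives the formula for $\omega(g)$. We turn to (\ref{formula}).

\smallskip
\underline{Step 1:} We construct an intertwiner. Number the letters from the centre, $x=(g_k,\dots,g_1)$ and $y=(h_1,\dots,h_l)$, and put $u_r=(g_k,\dots,g_{r+1})$ and $v_r=(h_{r+1},\dots,h_l)$. Starting from $z_0=(x,y)$, contract at the centre for as long as possible:
$$z_0=(u_0,v_0)\xrightarrow{\ m\ }z_1=(u_1,g_1h_1,v_1)\xrightarrow{\ s\ }z_2=(u_1,v_1)\xrightarrow{\ m\ }\cdots\longrightarrow z_n.$$
The arrow leaving $z_{2r}=(u_r,v_r)$ exists when $u_r$ and $v_r$ are non-empty. The arrow leaving $z_{2r+1}=u_r.v_r$ exists when $g_{r+1}h_{r+1}=e$. So $z_0,\dots,z_n$ are exactly the words on the right-hand side of (\ref{formula}). They are distinct, since their lengths decrease. Let $C_j:z_0\to z_j$ be the composition of the first $j$ arrows, and consider the intertwiner
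$$\Phi:H_x\otimes H_y\to\bigoplus_{j=0}^nH_{z_j},\qquad\Phi(\xi)=(P_{z_j}C_j\xi)_{j}.$$

\underline{Step 2:} We show that $\Phi$ is injective. Let $\xi\in H_x\otimes H_y$. We claim that $C_j\xi$ is killed by every contraction of $z_j$ other than the arrow leaving $z_j$, if there is one.

Let $j=2r$. The map $C_{j}$ acts only on the $2r$ central legs. It therefore commutes with the contractions inside $u_r$ and inside $v_r$, and these kill $\xi$. The only other possible contraction of $z_j$ is the arrow.

Let $j=2r+1$. The contractions inside $u_{r+1}$ and inside $v_{r+1}$ kill $C_j\xi$ for the same reason. Apart from the arrow, there remain the products of the middle letter with one of its neighbours. Since $m(\id\otimes m)=m(m\otimes\id)$, such a product applied to $C_j\xi$ can be computed by first applying to $C_{2r}\xi$ a contraction inside $u_r$ or $v_r$. The result is zero by the even case, and the claim is proved.

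If $\xi\ne0$, take the largest $j$ such that $C_j\xi\ne0$. The claim gives $C_j\xi\in H_{z_j}$, so $\Phi(\xi)\ne0$.

\smallskip
\underline{Step 3:} We show that $\Phi$ is surjective. By Lemma \ref{grid}(1), the vector
$$\xi=(p_k\otimes\dots\otimes p_1)\otimes(p_1\otimes\dots\otimes p_l)$$
belongs to $H_x\otimes H_y$. The arrows alternately replace the central pair $p_i\otimes p_i$ by $p_i^2$, and $p_i^2$ by the scalar $2$. So $C_j\xi$ is a power of $2$ times a tensor as in Lemma \ref{grid}(2), and $P_{z_j}C_j\xi\ne0$ for every $j$. The $\omega(z_j)$ are irreducible and pairwise inequivalent, so the range of $\Phi$ is the sum of some of the $H_{z_j}$. As no component of $\Phi$ vanishes, it is the sum of all of them. This proves (\ref{formula}).

\smallskip
\underline{Step 4:} For $y=\overline x$, the term $t=x$ of (\ref{formula}) is $\omega(\emptyset)=1$. Hence $\omega(\overline x)\simeq\overline{\omega(x)}$.
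\end{proof}

\begin{rque}
The bound $N\ge4$ cannot be lowered, since for $N\le3$ and $\Gamma$ trivial the quantum group is the finite group $S_N$. Proposition \ref{irred} holds for all $N$, but some of the spaces $H_x$ then vanish.
\end{rque}

\section{Intertwiner spaces in $H_N^+(\Gamma)$}\label{inter}

This section is not needed for Theorem \ref{main}. It shows that the diagrammatic description of the intertwiners also follows from Proposition \ref{irred}.

Place the letters of $x$ on an upper row and those of $y$ on a lower row. Let $NC_\Gamma(x,y)$ be the set of non-crossing partitions of these points such that, in every block, the upper letters and the lower letters have the same product. Products are taken from left to right, and the empty product is $e$. For such a partition $\pi$, let $T_\pi:V_x\to V_y$ be the matrix whose entries are $1$ when the indices are constant on every block, and $0$ otherwise.

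\begin{crl}[{\cite[Theorem 2.20]{Lem14}}]
For all $x,y\in M$, the space $\Hom(a(x),a(y))$ is spanned by the maps $T_\pi$, $\pi\in NC_\Gamma(x,y)$.
\end{crl}

\begin{proof}
\underline{Step 1:} The $T_\pi$ are exactly the maps $D^*C$, where $C:x\to z$ and $D:y\to z$ are chains with a common target. This is the through-block decomposition of \cite{FW16}, and we recall the argument.

A chain $C$ groups into blocks the letters of $x$ which get multiplied together. Two blocks can merge only when everything between them has been erased. In the end a block is either erased, and then has product $e$, or becomes a letter of $z$ equal to its product. Do the same for $D$, and join the blocks which give the same letter of $z$. We obtain $\pi\in NC_\Gamma(x,y)$ with $T_\pi=D^*C$.

Conversely, given $\pi$, multiply out and erase the blocks contained in a single row, innermost first. Each remaining block then meets each row in an interval. Multiplying out these intervals leads from $x$ and from $y$ to the same word $z$, and the resulting chains satisfy $D^*C=T_\pi$.

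\smallskip
\underline{Step 2:} Let $\mathcal C(x,y)\subset\Hom(a(x),a(y))$ be the span of the maps $D^*C$. Lemma \ref{exchange} lets us move adjoints to the left of contractions, so these spaces are stable under composition. In particular $P_z\in\mathcal C(z,z)$. The finite sum $R_x=\sum_{C:x\to z}C^*P_zC$, taken over all chains starting at $x$, therefore lies in $\mathcal C(x,x)$. It is positive and invertible by (\ref{stuck}), so $R_x^{-1}$, a polynomial in $R_x$, lies in $\mathcal C(x,x)$ too. For $T\in\Hom(a(x),a(y))$ we have
$$R_yTR_x=\sum_{C:x\to z}\ \sum_{D:y\to w}D^*\,(P_wDTC^*P_z)\,C.$$
By Proposition \ref{irred}, each bracket is zero if $w\ne z$ and is a multiple of $P_z$ if $w=z$. Hence $R_yTR_x\in\mathcal C(x,y)$, and so $T\in\mathcal C(x,y)$.
\end{proof}

\end{document}
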